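\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Ehrhart polynomials of lattice-face polytopes]{Ehrhart polynomials of lattice-face polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu Liu proved that the coefficients of the Ehrhart polynomial of a
lattice-face polytope are the volumes of its successive coordinate
projections. We give a short, self-contained proof. We cut the polytope
at the integer values of the first coordinate and count the lattice
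points of each slice by induction. The volumes of the slices add up to
the volume of the polytope, and we derive this from the divergence
theorem. The argument applies to all fully integral polytopes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice point} is an element of $\Z^d$. A \emph{polytope} is the
convex hull of finitely many points of $\R^d$, and it is \emph{integral}
when these can be chosen in $\Z^d$. Given a polytope $P$ and a positive
integer $m$, let $i(P,m)$ count the lattice points of the dilate $mP$.
For integral $P$ this is a polynomial in $m$ by a theorem of Ehrhart
\cite{Ehrhart}, and it is known as the \emph{Ehrhart polynomial} of $P$.

Confirming a conjecture of Beck, De Loera, Develin, Pfeifle and Stanley
\cite{BDDPS}, Liu \cite{cyclic} proved that an integral cyclic polytope
$P$ of dimension $d$ satisfies
\begin{equation}\label{formula}
i(P,m)=\vol_d(mP)+i(\pi(P),m)=\sum_{k=0}^d\vol_k(\pi^{(d-k)}(P))\,m^k .
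\end{equation}
Here $\pi$ deletes the last coordinate and $\pi^{(k)}$ deletes the last
$k$. She then introduced \emph{lattice-face} polytopes and extended
\eqref{formula} to them \cite{latticeface}. That proof triangulates $P$,
splits each simplex into $d!$ signed sets, counts their lattice points
with Bernoulli polynomials, and evaluates the resulting sum through a
series of identities for determinants and symmetric polynomials.

Liu later enlarged the class twice. The extension in \cite{note} rests
on the simplex case of \cite{latticeface}. The one in \cite{higher},
which is the work closest to ours, includes \eqref{formula} for
\emph{fully integral} polytopes. Its key step expresses the volume of a
polytope as a sum of volumes of slices. This slice formula is again
obtained from signed decompositions, determinants and power sums, and
the Ehrhart polynomial is then computed with the local Euler--Maclaurin
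formula of Berline and Vergne \cite{BV}.

In this paper we prove \eqref{formula} for fully integral polytopes, and
so for all lattice-face polytopes (Theorem \ref{main1}), with none of
these tools. The theorem, the class of polytopes, the idea of slicing
and the statement of the slice formula (Proposition \ref{slice}) are
Liu's; see \cite[Theorems 1.3 and 1.5]{higher}. What we contribute is
the proof, which has two steps. First, a periodic function of $x_1$ with
mean zero integrates to zero over each edge of $P$. The divergence
theorem carries this property from the edges up to $P$, and the slice
formula follows (Section \ref{sec:slices}). Second, slicing along the
first coordinate commutes with deleting the last, so the first equality
of \eqref{formula} is just the sum of the same equalities for the slices
(Section \ref{sec:proof}). Applying the divergence theorem face by face
is a known technique for exponential integrals over polytopes; see
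Barvinok \cite{Barvinok} and Diaz, Le and Robins \cite[Theorem 1]{DLR}.

\section{Preliminaries}

Our notation is close to that of \cite{latticeface}. A
\emph{$d$-polytope} is a polytope of dimension $d$ in $\R^d$. Faces are
nonempty. For $S\subset\R^d$ we write $\conv(S)$ and $\aff(S)$ for the
convex and affine hulls, and we put $\cL(S)=S\cap\Z^d$. Lebesgue measure
on $\R^k$ is $\vol_k$. The space $\R^0=\Z^0$ is one point, of volume $1$.

\begin{defn}
The \emph{height} of $x\in\R^d$ is its first coordinate $x_1$. The
\emph{slice} of $S\subset\R^d$ at height $t$ is
$S_t=\{y\in\R^{d-1}\mid (t,y)\in S\}$.
\end{defn}

For bounded $S$ and $d\ge2$ we have $\pi(S)_t=\pi(S_t)$, and therefore
\begin{equation}\label{count}
|\cL(S)|=\sum_{j\in\Z}|\cL(S_j)|,\qquad
|\cL(\pi(S))|=\sum_{j\in\Z}|\cL(\pi(S_j))|.
\end{equation}

We recall two textbook facts. The first describes faces. Suppose that a
polytope is given by finitely many linear inequalities, and that $x$ is
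in the relative interior of a face $F$. Then $\aff(F)$ is defined by
turning the inequalities that are tight at $x$ into equations and
discarding the others.

The second is the divergence theorem. Let $F\subset\R^d$ be a polytope
of dimension at least $2$, let $u$ be a vector parallel to $\aff(F)$,
and let $g$ be a $C^1$ function on $\R^d$. Then
\begin{equation}\label{div}
\int_F\partial_u g=\sum_{G}\langle u,\nu_G\rangle\int_G g .
\end{equation}
The sum is over the facets $G$ of $F$, and $\nu_G$ is the outer unit
normal of $G$ within $\aff(F)$. Each integral uses the Euclidean measure
on the affine hull of its domain.

\section{Lattice-face polytopes}

\begin{defn}[{\cite[Definition 3.1]{latticeface}}]\label{deflf}
A $1$-polytope is \emph{lattice-face} if its endpoints are integers. A
$d$-polytope with $d\ge2$ is \emph{lattice-face} if every set $U$ of $d$
of its vertices has two properties:
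\begin{itemize}
\item[a)] the polytope $\pi(\conv(U))$ is lattice-face;
\item[b)] $\pi(\cL(\aff(U)))=\Z^{d-1}$.
\end{itemize}
\end{defn}

Our induction runs over a larger class, in which only the faces are
constrained.

\begin{defn}[{\cite[Definition 1.1]{higher}}]
An affine subspace $H\subset\R^d$ of dimension $k$ is \emph{integral} if
$\pi^{(d-k)}(\cL(H))=\Z^k$. A polytope is \emph{fully integral} if each
of its faces has an integral affine hull.
\end{defn}

If $H$ is integral, then $\pi^{(d-k)}\colon H\to\R^k$ is onto, hence
bijective. Moreover, an affine map takes integer values on $\Z^k$
exactly when its coefficients, including the constant terms, are
integers. So $H$ is integral if and only if it is the graph
$\{(y,f(y))\mid y\in\R^k\}$ of an affine map $f\colon\R^k\to\R^{d-k}$
with integer coefficients. We use this description from now on. Note
that $\R^d$ is integral, and that a point is integral when it is a
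lattice point.

\begin{lem}\label{lffi}
Every lattice-face polytope is fully integral.
\end{lem}

\begin{proof}
We show by induction on $d$ that any affinely independent set $W$ of at
most $d$ vertices of a lattice-face $d$-polytope spans an integral
space. For $d=1$ this is the definition. For $d\ge2$, extend $W$ to an
affinely independent set $U$ of $d$ vertices. By b), $\aff(U)$ is the
graph of an integer affine map $g\colon\R^{d-1}\to\R$, which settles the
case $W=U$. Otherwise $\pi(W)$ consists of at most $d-1$ vertices of the
simplex $\pi(\conv(U))$, which is lattice-face by a). So $\aff(\pi(W))$
is the graph of an integer affine map $f$, and $\aff(W)$ is the graph of
$y\mapsto(f(y),g(y,f(y)))$.
\end{proof}

The next lemma collects the elementary properties that we need; compare
\cite{higher}.

\begin{lem}\label{props}
Let $P$ be a fully integral $d$-polytope, $d\ge1$.
\begin{itemize}
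\item[(i)] The dilate $mP$ is fully integral for each positive integer $m$.
\item[(ii)] The projection $\pi(P)$ is a fully integral $(d-1)$-polytope.
\item[(iii)] The endpoints of each edge of $P$ have distinct integer heights.
\item[(iv)] For $j\in\Z$, the slice $P_j$ is empty, a lattice point, or a
fully integral $(d-1)$-polytope.
\end{itemize}
\end{lem}

\begin{proof}
(i) Dilation takes the graph of $y\mapsto My+b$ to that of
$y\mapsto My+mb$.

(ii) A proper face $G$ of $\pi(P)$ is the image of the proper face
$F=P\cap\pi^{-1}(G)$ of $P$. If $\aff(F)$ is the graph of $f$, then
$\aff(G)$ is the graph of $f$ with its last component deleted.

(iii) The vertices are lattice points, and the line through an edge is a
graph over the first coordinate.

(iv) If the hyperplane $x_1=j$ meets $P$ but not its interior, it cuts
out a face. By (iii) this face contains no edge, so it is a vertex. If
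the hyperplane meets the interior, then $P_j$ is a $(d-1)$-polytope.
Take a face $G$ of $P_j$ and a point $y$ in its relative interior, and
let $F$ be the face of $P$ with $(j,y)$ in its relative interior.
Substituting $x_1=j$ in the inequalities for $P$ gives inequalities for
$P_j$, and the same ones are tight at $(j,y)$ and at $y$. Hence
$\aff(G)=\aff(F)_j$. If $F$ is a vertex, this is a lattice point.
Otherwise $\aff(F)$ is the graph of an integer affine map
$f(x_1,\dots,x_k)$ with $k\ge1$, and $\aff(G)$ is the graph of
$f(j,x_2,\dots,x_k)$, which also has integer coefficients.
\end{proof}

We can now state the main theorem. Its lattice-face case is
\cite[Theorem 3.5]{latticeface}.

\begin{thm}[Liu]\label{main1}
Let $d\ge1$, and let $P$ be a lattice-face $d$-polytope or, more
generally, a fully integral $d$-polytope. For every positive integer $m$,
\[
i(P,m)=\vol_d(mP)+i(\pi(P),m)=\sum_{k=0}^d\vol_k(\pi^{(d-k)}(P))\,m^k .
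\]
\end{thm}

Because the class is closed under dilation and projection, it will be
enough to prove the following case.

\begin{thm}\label{main2}
Every fully integral $d$-polytope $P$ with $d\ge1$ satisfies
\[
|\cL(P)|-|\cL(\pi(P))|=\vol_d(P).
\]
\end{thm}

\section{Periodic functions and volumes of slices}\label{sec:slices}

In this section $P$ is any $d$-polytope, $d\ge2$, such that
\begin{equation}\label{edges}
\text{the endpoints of each edge of $P$ have distinct integer heights.}
\end{equation}
A \emph{periodic function} will mean a continuous function $\R\to\R$ of
period $1$. Its \emph{mean} is its integral over $[0,1]$.

\begin{lem}\label{periodic}
If $\varphi$ is a periodic function of mean zero, then
$\int_F\varphi(x_1)=0$ for every face $F$ of $P$ of positive dimension,
including $P$ itself.
\end{lem}

\begin{proof}
We use induction on $\dim F$, for all $\varphi$ at once. If $F$ is an
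edge, its endpoints have integer heights $a<b$, and the integral is a
multiple of $\int_a^b\varphi(t)\,dt=0$.

Let $\dim F\ge2$. The antiderivatives of $\varphi$ are periodic, because
$\varphi$ has mean zero. Let $\Phi$ be the one of mean zero. By
\eqref{edges} we can choose a vector $u$ along an edge of $F$ with
$u_1=1$. Then $\partial_u\Phi(x_1)=\varphi(x_1)$, so \eqref{div} and the
induction hypothesis give
\[
\int_F\varphi(x_1)=\sum_G\langle u,\nu_G\rangle\int_G\Phi(x_1)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{slice}
We have $\vol_d(P)=\sum_{j\in\Z}\vol_{d-1}(P_j)$.
\end{prop}

\begin{proof}
The function $A(t)=\vol_{d-1}(P_t)=\int\mathbf 1_P(t,y)\,dy$ is
continuous by dominated convergence. Indeed, the integrand is continuous
at a given $t$ unless $(t,y)\in\partial P$, and these $y$ form a null
set, since by \eqref{edges} no facet has constant height. As $A$ has
bounded support, $B(t)=\sum_{j\in\Z}A(t+j)$ is a periodic function. For
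every periodic function $\varphi$, Fubini's theorem gives
\[
\int_P\varphi(x_1)=\int_\R\varphi(t)A(t)\,dt=\int_0^1\varphi(t)B(t)\,dt .
\]
The choice $\varphi=1$ shows that $B$ has mean $\vol_d(P)$. Now choose
$\varphi=B-\vol_d(P)$. This has mean zero, so by Lemma \ref{periodic}
\[
0=\int_0^1\varphi(t)B(t)\,dt=\int_0^1\varphi(t)^2\,dt .
\]
Thus $\varphi$ vanishes identically, and in particular $B(0)=\vol_d(P)$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use induction on $d$. If $d=1$, then $P=[a,b]$ with $a,b\in\Z$, and
both sides equal $b-a$. Let $d\ge2$. For each $j\in\Z$ we have
\[
|\cL(P_j)|-|\cL(\pi(P_j))|=\vol_{d-1}(P_j).
\]
Indeed, both sides are $0$ if $P_j$ is empty or a lattice point, and
otherwise the induction hypothesis applies by Lemma \ref{props}(iv). Sum
over $j$. The left side becomes $|\cL(P)|-|\cL(\pi(P))|$ by
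\eqref{count}. The right side becomes $\vol_d(P)$ by Lemma
\ref{props}(iii) and Proposition \ref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lffi} and Lemma \ref{props}(i), $mP$ is fully integral.
Theorem \ref{main2} for $mP$ is the first equality. By Lemma
\ref{props}(ii) we may apply this equality in turn to
$\pi(P),\dots,\pi^{(d-1)}(P)$. Since $\vol_k(mQ)=\vol_k(Q)\,m^k$ for a
$k$-polytope $Q$, and $i(\pi^{(d)}(P),m)=1$, the second equality follows.
\end{proof}

\section{Examples and Further discussion}

\subsection{Examples of slicing}

\begin{ex}[The induction step]
The tetrahedron $P$ with vertices $(0,0,0)$, $(4,0,0)$, $(3,6,0)$ and
$(2,2,10)$ is one of the lattice-face polytopes of
\cite[Section 8]{latticeface}. Its volume is $40$. The slices $P_0$ and
$P_4$ are points, while
\begin{gather*}
P_1=\conv\{(0,0),(2,0),(1,5)\},\qquad P_2=2P_1,\\
P_3=\conv\{(0,0),(6,0),(1,5)\}.
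\end{gather*}
The proof of Theorem \ref{main2} adds up the columns of this table:
\[
\begin{array}{c|ccccc|c}
j&0&1&2&3&4&\text{total}\\ \hline
|\cL(P_j)|&1&8&25&22&1&57\\
|\cL(\pi(P_j))|&1&3&5&7&1&17\\
\vol_2(P_j)&0&5&20&15&0&40
\end{array}
\]
\end{ex}

\begin{ex}[The two uses of the hypothesis]
The unit square has integral slices at heights $0$ and $1$, but it
violates \eqref{edges}. The lengths of these slices add up to $2$, while
the area is $1$. The triangle $P=\conv\{(0,0),(2,1),(3,0)\}$ satisfies
\eqref{edges}, and its slice lengths $\frac12$ and $1$ do add up to its
area. However, $P_1=[0,\frac12]$ is not integral, and
$|\cL(P)|-|\cL(\pi(P))|=1\ne\frac32$.
\end{ex}

\subsection{Further discussion}

The proof of Lemma \ref{lffi} uses conditions a) and b) only for
affinely independent sets $U$. Theorem \ref{main1} therefore also covers
the wider definition of lattice-face polytopes adopted in \cite{note}.

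When $P$ is a simplex, the function $A$ of Section \ref{sec:slices} is a
multiple of the B-spline whose knots are the heights of the vertices, by
a theorem of Curry and Schoenberg \cite{CS}. In that case the constancy
of $B$ is the familiar fact that the integer translates of a B-spline
with distinct integer knots have a constant sum. Lemma \ref{periodic}
needs a hypothesis only on the edges of $P$. This is what lets us apply
it to the slices, which need not be simplices, without triangulating
them.

\end{document}
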